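\documentclass[fleqn,a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\T{\mathbb T}
\def\E{\mathbb E}
\def\PP{\mathbb P}
\def\F{\mathcal F}
\def\cZ{\mathcal Z}
\def\cP{\mathcal P}
\def\cN{\mathcal N}
\def\cJ{\mathcal J}
\def\one{\mathbf 1}

\title{Integration by parts for the stochastic Navier--Stokes equations in dimensions two and three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Navier--Stokes equations on $\T^d$ driven by additive noise with covariance $(-\Delta)^{-r}$. For $d=3$ and $3/2<r\le 5/2$ we prove that every stationary measure of Leray solutions is Fomin differentiable, exactly along the Cameron--Martin space of the linear equation. No regularity or uniqueness of solutions is assumed. For $d=2$ the same holds for every $r>1$, with logarithmic derivatives in every $L^p$, $p<\infty$. We also determine for which Fourier multipliers comparable to $(-\Delta)^{-r}$ these conclusions remain true. An arbitrarily small change of the covariance can make the stationary measure singular to each of its translates.
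\end{abstract}

\noindent{\bf 2020 Mathematics Subject Classification AMS}: 60H15, 60H07, 35Q30, 28C20

\section{Introduction}

This paper is concerned with the stochastic Navier--Stokes equations on $\T^d=(\R/2\pi\Z)^d$, $d=2,3$,
\[
du+(-\Delta u+u\cdot\nabla u+\nabla p)\,dt=Q^{1/2}dW,\qquad \operatorname{div}u=0 .
\]
Our aim is an integration by parts formula for the law of the whole velocity field.

Let $H$ be the space of real, square integrable, divergence free fields with mean zero, and let $\Pi$ be the orthogonal projection onto $H$. Set $A=-\Delta$ and $B(x,y)=\Pi(x\cdot\nabla y)$. The equations become
\begin{equation}\label{NS}
du+(Au+B(u,u))\,dt=Q^{1/2}dW ,
\end{equation}
where $W$ is a cylindrical Wiener process on $H$. We write $H^\alpha=D(A^{\alpha/2})$, with norm $|\cdot|_\alpha$. Throughout, $Q$ multiplies the Fourier mode $k\in\Z^d\setminus\{0\}$ by a number $q_k=q_{-k}$, and
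\begin{equation}\label{Q}
C^{-1}|k|^{-2r}\le q_k\le C|k|^{-2r},\qquad r>d/2 .
\end{equation}
The condition on $r$ means that $Q$ has finite trace. The regularity of the symbol will be measured by
\[
\Sigma=\sum_{|k-l|=1}|k|^{-2}\log^2(q_k/q_l).
\]
If $q_k=|k|^{-2r}$ for large $|k|$, then $\Sigma<\infty$, because $d<4$.

Let $z(t)=\int_0^te^{-(t-t')A}Q^{1/2}dW(t')$. A \emph{Leray solution} is a pair $(u,W)$ on a filtered probability space with the following properties. The process $u$ is adapted, has weakly continuous paths in $H$, solves \eqref{NS} in the sense of distributions, and $\E\int_0^T|u|_1^2dt<\infty$ for all $T$. Moreover, for almost every $t_0$ and every $t\ge t_0$, the process $v=u-z$ satisfies almost surely
\begin{equation}\label{energy}
|v(t)|_0^2+2\int_{t_0}^t|v|_1^2\,dt'\le |v(t_0)|_0^2+2\int_{t_0}^t\langle B(u,v),z\rangle\,dt' .
\end{equation}
This is the energy inequality used in \cite{Ro}. We call $\nu$ a \emph{stationary measure} if, for some Leray solution, $u(t)$ has law $\nu$ for all $t$. In particular $\int|x|_1^2\,\nu(dx)<\infty$. Such measures are obtained by Galerkin approximation \cite{FG}. For $d=2$ they are the invariant measures of the transition semigroup $P_t$.

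A probability measure $\nu$ on $H$ is \emph{Fomin differentiable along} $h$ if there is $\beta_h\in L^1(\nu)$ such that
\begin{equation}\label{IBP}
\int_HD\varphi(x)\cdot h\;\nu(dx)=\int_H\varphi(x)\beta_h(x)\,\nu(dx),\qquad\varphi\in C_b^1(H),
\end{equation}
see \cite{Bo}. When $B=0$ the stationary measure is Gaussian, and it is differentiable exactly along $H^{r+1}$.

Da Prato and Debussche \cite{DD} proved \eqref{IBP} for the one dimensional Burgers equation, by means of an identity relating $P_tD$ to $DP_t$. They proposed to extend the result to reaction--diffusion equations, which they did in \cite{DD2}, and to the two dimensional Navier--Stokes equations. For the latter, finite dimensional projections have smooth densities \cite{MP}. Mirafzali, Proske and Marinescu \cite{MPM} obtain a logarithmic derivative of the full two dimensional law along a subspace of admissible directions, whose density is left open; see the survey \cite{MM}. Coe, Hairer and Tolomeo \cite{CHT}, building on \cite{MS}, proved for $d=2$ and $Q=A^{-r}$ that $\nu$ is equivalent to the Gaussian measure. Equivalence does not by itself give any differentiability. In dimension three, Debussche and Romito \cite{DR} obtained densities for finite dimensional functionals, with Besov regularity for projections. As they point out, Leray solutions are not known to be Malliavin differentiable.

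We now describe our approach. To integrate by parts along $h$, one perturbs the noise so as to move $u(t)$ in the direction $h$. There are two obstacles.

The first is that a perturbation $h$ of the velocity transports the small scales. For $d\ge2$ the resulting term $B(h,u)$ is too rough to be compensated by a Girsanov shift. We use Galilean invariance instead. If $a(t)$ is constant in space, the variation $-\dot a+a\cdot\nabla u$ is produced by a spatial translation of the noise together with the force $-\ddot a$. Translations preserve the law of the noise. For a divergence free field $a(t)$ we imitate them by a rotation of the Wiener process, and only commutators remain to be compensated.

The second obstacle is that, for $d=3$, the equation can be linearized only on time intervals of length $\tau\approx|u|_1^{-4}$, which is Leray's local existence time \cite{Le}. Moving a Brownian motion by a fixed amount in time $\tau$ costs $\tau^{-1/2}\approx|u|_1^2$. This is exactly the quantity controlled by the energy balance, so all estimates must respect the scaling of the equation. We show that the commutators cost $\tau^{3/4-r/2}$, and we sum over dyadic values of $\tau$. This gives our main result.

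\begin{Theorem}\label{t1}
Assume $\Sigma<\infty$. Let $\nu$ be a stationary measure and $h\in H^{r+1}$.
\begin{enumerate}
\item[(i)] If $d=3$ and $r\le5/2$, then $\nu$ is Fomin differentiable along $h$ and
\[
\|\beta_h\|_{L^1(\nu)}\le C\Big(1+\int_H|x|_1^2\,\nu(dx)\Big)|h|_{r+1}.
\]
\item[(ii)] If $d=2$ and $r>1$, then $\nu$ is Fomin differentiable along $h$ and $\|\beta_h\|_{L^p(\nu)}\le C_p|h|_{r+1}$ for all $p<\infty$.
\item[(iii)] For every $r>d/2$ there is a Borel function $\omega:H\to(0,1]$, independent of $h$, such that for all $p>1$ and $\varphi\in C^1_b(H)$
\[
\Big|\int_HD\varphi(x)\cdot h\;\omega(x)\,\nu(dx)\Big|\le C_p\|\varphi\|_{L^p(\nu)}|h|_{r+1}.
\]
\item[(iv)] If $r\le5/2$ and $u$ is any Leray solution, then for almost every $t>0$ the law of $u(t)$ is Fomin differentiable along all of $H^{r+1}$. Moreover
\[
|\E\,D\varphi(u(t))\cdot h|\le\Theta(t)\,|h|_{r+1}\sup|\varphi|,
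\]
where $\int_0^T\Theta\,dt\le C(1+T+\E\int_0^T|u|_1^2dt)$.
\end{enumerate}
The constants depend only on $Q$ and $p$.
\end{Theorem}

Neither the space $H^{r+1}$ nor the condition on $\Sigma$ can be improved. Denote by $\nu_h$ the image of $\nu$ under $x\mapsto x+h$.

\begin{Theorem}\label{t2}
Let $d\in\{2,3\}$, $r>d/2$, and let $\nu$ be a stationary measure.
\begin{enumerate}
\item[(i)] If $h\in H\setminus H^{r+1}$, then $\nu_h\perp\nu$.
\item[(ii)] If $\Sigma=\infty$, there are $m\in\Z^d\setminus\{0\}$ and a unit vector $e\perp m$ such that $\nu_h\perp\nu$ whenever $e\cdot\hat h(m)\ne0$.
\item[(iii)] Let $q_k=|k|^{-2r}(1+\epsilon\cos(k\cdot\xi_0))$, where $0<\epsilon<1$ and $m\cdot\xi_0\notin2\pi\Z$ for all $m\in\Z^d\setminus\{0\}$. Then $\nu_h\perp\nu$ for every $h\ne0$.
\end{enumerate}
\end{Theorem}

Thus, already for $d=2$, the validity of \eqref{IBP} is not determined by the range of $Q^{1/2}$. One case remains incomplete. For $d=3$ and $r>5/2$ we obtain the weighted estimate of Theorem \ref{t1}(iii), and we can remove the weight only if $\int|x|_1^{2r-3}\nu(dx)<\infty$, see \eqref{general}.

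Several of our tools come from earlier work. Rotations of the noise in integration by parts formulae go back to Bismut \cite{Bi} and Driver \cite{Dr}. The time shift \eqref{control} is that of Mattingly and Suidan \cite{MS}, applied to the linearized flow as in \cite{CHT}. The authors of \cite{CHT} also exploit the antisymmetry of transport, and they remark, on the basis of \cite{HKN}, that an irregular symbol should destroy equivalence with the Gaussian measure. Arguments on a short final time interval were used in \cite{FP,DR}, and short time comparison with the strong solution in \cite{FR,Ro}.

Section \ref{s2} contains consequences of the two theorems. These are proved in Sections \ref{s3} and \ref{s4}.

We close the introduction with notation and standard estimates. The torus carries the normalized Lebesgue measure. For any scalar, vector or tensor field we set $|g|_\alpha^2=\sum_k(1\vee|k|)^{2\alpha}|\hat g(k)|^2$. The symbol of $\Pi$ is $\Pi_k$. We put $\cP=\Pi\operatorname{div}$, so that $B(x,y)=\cP(x\otimes y)$ for divergence free $x$. Bony's decomposition \cite[Chapter 2]{BCD} gives, for $d\le3$,
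\begin{align}
|fg|_\sigma&\le C|f|_\alpha|g|_\sigma,&&\alpha>d/2,\ |\sigma|\le\alpha,\label{P1}\\
|fg|_{\sigma-3/2}&\le C\big(|f|_\alpha|g|_{\sigma-\alpha}+|g|_{\alpha'}|f|_{\sigma-\alpha'}\big),&&\sigma>0,\ \alpha,\alpha'<3/2.\label{P2}
\end{align}
We fix $\rho$ and define $\gamma$ by
\[
\max\{1,r-1\}<\rho<r+1-d/2,\qquad\gamma=\max\{2,2r-3\}.
\]
Note that $\rho<r$. If $S_t$ are deterministic bounded operators on $H$, the factorization method \cite{DZ} gives
\begin{equation}\label{conv}
\E\sup_{t\le1}\Big|\int_0^te^{-(t-t')A}Q^{1/2}S_{t'}\,dW(t')\Big|_\rho^p\le C_p\sup_t\|S_t\|^p .
\end{equation}
Since $r>d/2$, the Gaussian process $z$ also has all moments in $C([0,1];C^1(\T^d))$.

\section{Integration by parts formula for $\nu$}\label{s2}

In this section $\nu$ is a stationary measure. We first identify its directions of differentiability.

\begin{Corollary}
Let $d=2$, or let $d=3$ and $r\le5/2$. If $\Sigma<\infty$, the set of directions along which $\nu$ is Fomin differentiable is $H^{r+1}$, and $\|\nu_h-\nu\|_{TV}\le C_\nu|h|_{r+1}$. If $\Sigma=\infty$, this set is not dense in $H$.
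\end{Corollary}

\begin{proof}
Applying \eqref{IBP} to $\varphi(\cdot+\epsilon h)$ and integrating in $\epsilon$ gives $\|\nu_{\epsilon h}-\nu\|_{TV}\le|\epsilon|\,\|\beta_h\|_{L^1(\nu)}$. Hence $\nu$ is not differentiable along $h$ if $\nu_{\epsilon h}\perp\nu$ for all $\epsilon\neq0$. Now use Theorems \ref{t1} and \ref{t2}.
\end{proof}

Sobolev spaces over $\nu$ can be defined for all $r$, by the argument of \cite{DD}.

\begin{Proposition}
Let $d\in\{2,3\}$, $r>d/2$, $\Sigma<\infty$ and $1<p<\infty$. The operator $A^{-(r+1)/2}D$, with domain $C^1_b(H)$, is closable from $L^p(\nu)$ to $L^p(\nu;H)$.
\end{Proposition}

\begin{proof}
Suppose that $\varphi_n\to0$ and $A^{-(r+1)/2}D\varphi_n\to F$. Apply Theorem \ref{t1}(iii) to $\psi\varphi_n$, with $\psi\in C^1_b(H)$. In the limit, $\int\psi\,\langle F,A^{(r+1)/2}h\rangle\,\omega\,d\nu=0$ for every $h\in H^{r+1}$. Since $\omega>0$, we get $F=0$.
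\end{proof}

The results of \cite{MP,DR} concern marginal laws. Formula \eqref{IBP} also controls conditional laws.

\begin{Proposition}
Under the assumptions of Theorem \ref{t1}(i) or (ii), let $V\subset H^{r+1}$ be finite dimensional. For almost every $y\in V^\perp$, the conditional law $\nu^y$ of the component in $V$, given that the component in $V^\perp$ equals $y$, has a density in $W^{1,1}(V)$.
\end{Proposition}

\begin{proof}
Use \eqref{IBP} with $h$ in a basis of $V$ and $\varphi(x+y)=\varphi_1(x)\varphi_2(y)$, where $\varphi_1$ ranges over a countable dense set of test functions on $V$. For almost every $y$, the distributional derivative of $\nu^y$ along $h$ is then the finite measure $-\beta_h(\cdot+y)\nu^y$. So $\nu^y$ has a density of bounded variation, and the derivatives of this density are absolutely continuous measures.
\end{proof}

\section{Proof of Theorem \ref{t1}}\label{s3}

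We first work on an interval $[0,\tau]$, with $0<\tau\le1$. \emph{All constants are independent of $\tau$.} We use the singular Gronwall lemma \cite[Section 7.1]{He} in the following form. If $0\le\mu<1$ and an integrable function $\phi\ge0$ satisfies, on an initial subinterval of $(0,\tau]$,
\begin{equation}\label{gron}
\phi(t)\le bt^{-\mu}+C\tau^{-1/4}\int_0^t(t-t')^{-3/4}\phi(t')\,dt',
\end{equation}
then $\phi(t)\le C'bt^{-\mu}$ there. By scaling, $C'$ does not depend on $\tau$.

Let $\cZ=C([0,\tau];H^1)$. By \eqref{P2}, $|B(x,y)|_{-1/2}\le C|x|_1|y|_1$. Hence for $x\in H^1$ and any path $z\in\cZ$ the equation
\begin{equation}\label{mild}
u(t)=e^{-tA}x-\int_0^te^{-(t-t')A}B(u,u)\,dt'+z(t)
\end{equation}
has a unique maximal solution $u=u[x,z]$, continuous in $H^1$, which exists as long as $|u|_1$ stays bounded. Set
\[
N(x,z)=\tau^{1/4}\sup_{[0,\tau]}|u|_1,\qquad Lg=B(u,g)+B(g,u),
\]
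with $N=\infty$ if $u$ does not exist on all of $[0,\tau]$.

\begin{Lemma}\label{l1}
There is $\epsilon_0>0$ with the following properties.
\begin{enumerate}
\item[(a)] If $|x|_1\le\epsilon_0\tau^{-1/4}$ and $|z|_\cZ\le\epsilon_0\tau^{-1/4}$, then $N(x,z)<1$.
\item[(b)] If $N(x,z)\le2$ and $|y|_\cZ\le\epsilon_0$, then $\tilde u=u[x,z+y]$ exists on $[0,\tau]$, $|\tilde u-u|_\cZ\le C|y|_\cZ$, and $|\tilde u-u-\eta|_\cZ\le C|y|_\cZ^2$, where
\begin{equation}\label{eta}
\eta(t)=y(t)-\int_0^te^{-(t-t')A}L\eta\,dt'.
\end{equation}
\end{enumerate}
\end{Lemma}

\begin{proof}
The continuous function $n(t)=\tau^{1/4}\sup_{[0,t]}|u|_1$ satisfies $n(0)\le2\epsilon_0$ and $n\le2\epsilon_0+Cn^2$. This gives (a). In (b), as long as $|\tilde u|_1\le3\tau^{-1/4}$, \eqref{gron} gives $|\tilde u-u|_1\le C|y|_\cZ$. For small $\epsilon_0$ the level $3\tau^{-1/4}$ is therefore never reached. Finally $\tilde u-u-\eta$ solves the linearized equation with force $-B(\tilde u-u,\tilde u-u)$, and we apply \eqref{gron} again.
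\end{proof}

For higher regularity we use the rescaled norms
\[
\|g\|_\sigma=\max\big\{\tau^{\alpha/2-1/4}|g|_\alpha:\ \sigma\wedge1\le\alpha\le\sigma\big\}.
\]
They increase with $\sigma$ on $[1,\infty)$, and
\begin{equation}\label{heat}
\|e^{-tA}g\|_{\sigma'}\le C(t/\tau)^{-(\sigma'-\sigma)/2}\|g\|_\sigma,\qquad\sigma\le\sigma',\quad0<t\le\tau .
\end{equation}
Assume that $Z=1+\sup_{[0,\tau]}|z|_\rho$ is finite, and let $t_*=\tau\wedge\inf\{t:|u(t)|_1\ge3\tau^{-1/4}\}$. Denote by $J(t,t')$ the propagator of $\partial_t+A+L$.

\begin{Lemma}\label{l2}
There is an integer $n$ such that, for $\tau/2\le t'<t\le t_*$,
\begin{align}
\|u(t)\|_\rho&\le CZ,\label{ureg}\\
\|L(t)g\|_{\sigma-3/2}&\le C\tau^{-1}Z\|g\|_\sigma,&&-1<\sigma<\rho+\tfrac12,\label{Lest}\\
|J(t,t')g|_r&\le CZ^n\tau^{1/4-r/2}\Big(\frac{t-t'}\tau\Big)^{-(r-\sigma)/2}\|g\|_\sigma,&&-\tfrac52<\sigma\le r.\label{Jest}
\end{align}
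\end{Lemma}

\begin{proof}
On $[0,t_*]$ we have $\|u\|_1\le3$. So \eqref{P2} gives $\|B(u,u)\|_{\sigma-3/2}\le C\tau^{-1}\|u\|_\sigma$ for $\sigma\ge1$. Also $\|z\|_\rho\le Z$. Suppose that $\|u\|_\sigma\le CZ$ on $[t_0,t_*]$, with $1\le\sigma<\rho$. Restart \eqref{mild} at $t_0$ and use \eqref{heat}. We get $\|u\|_{\rho\wedge(\sigma+1/4)}\le C_\theta Z$ on $[t_0+\theta\tau,t_*]$, for any $\theta>0$. Finitely many such steps give \eqref{ureg} on $[\tau/2,t_*]$.

Next, for $-1<\alpha<\rho+1/2$, \eqref{P2} gives
\[
|Lg|_{\alpha-3/2}\le C\big(|u|_1|g|_\alpha+|g|_{\alpha'}|u|_{\alpha+1-\alpha'}\big).
\]
Here we take $\alpha'=\alpha$ if $\alpha\le1$, and $\alpha'=\max\{1,\alpha+1-\rho\}$ otherwise. Multiplying by $\tau^{\alpha/2}$ yields \eqref{Lest}. The factor $Z$ is not needed when $\sigma\le1$.

Let $(J_{\sigma,\sigma'})$ be the statement that, for some $n$,
\[
\|J(t,t')g\|_{\sigma'}\le CZ^n((t-t')/\tau)^{-(\sigma'-\sigma)/2}\|g\|_\sigma .
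\]
By Duhamel's formula and \eqref{gron}, it holds with $n=0$ if $-1<\sigma'\le1$ and $0\le\sigma'-\sigma<2$. Suppose that $(J_{\sigma,\sigma})$ holds for some $\sigma\in[1,\rho+1/2)$. Inserting it in Duhamel's formula and using \eqref{heat} and \eqref{Lest}, we get $(J_{\sigma,\sigma'})$ and $(J_{\sigma',\sigma'})$ for $\sigma<\sigma'<\sigma+1/2$. Since $r<\rho+1$, the index $r$ is reached in finitely many steps. Composing these estimates over equal subintervals of $[t',t]$ gives $(J_{\sigma,r})$, hence \eqref{Jest}.
\end{proof}

From now on $z$ is the stochastic convolution on $[0,\tau]$, and $x$ is $\F_0$-measurable with values in $H^1$. Let $R_t$ be deterministic, uniformly bounded, antisymmetric operators on $H$. Let $c$ be an $H$-valued progressively measurable process with $\E\int_0^\tau|c|_0^2dt<\infty$. We perturb $z$ in the direction
\begin{equation}\label{y}
y(t)=\int_0^te^{-(t-t')A}Q^{1/2}\big(R_{t'}\,dW(t')+c(t')\,dt'\big).
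\end{equation}

\begin{Lemma}\label{l3}
Let $F$ be an $\F_0$-measurable random function on $\cZ$, bounded and Lipschitz with deterministic constants. Then
\[
\lim_{\epsilon\downarrow0}\epsilon^{-1}\E\big[F(z+\epsilon y)-F(z)\big]=\E\Big[F(z)\int_0^\tau\langle c,dW\rangle\Big].
\]
\end{Lemma}

\begin{proof}
The difference quotients and the right hand side are Lipschitz functions of $c\in L^2(\Omega\times[0,\tau];H)$, uniformly in $\epsilon$. By stopping we may thus assume that $\int_0^\tau|c|_0^2dt$ is bounded. Let
\[
\mathcal E_\epsilon=\exp\Big(-\epsilon\int_0^\tau\langle c,dW\rangle-\frac{\epsilon^2}2\int_0^\tau|c|_0^2\,dt\Big).
\]
The operators $e^{\epsilon R_t}$ are orthogonal. By Girsanov's theorem, $\int_0^\cdot e^{\epsilon R}(dW+\epsilon c\,dt)$ is under $\mathcal E_\epsilon\PP$ a cylindrical Wiener process independent of $\F_0$. Its stochastic convolution $z^\epsilon$ therefore satisfies $\E[F(z^\epsilon)\mathcal E_\epsilon]=\E F(z)$, that is,
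\[
\E[F(z^\epsilon)-F(z)]=\E[F(z^\epsilon)(1-\mathcal E_\epsilon)].
\]
By \eqref{conv}, $\E|z^\epsilon-z-\epsilon y|_\cZ=O(\epsilon^2)$. Divide by $\epsilon$ and pass to the limit.
\end{proof}

The next lemma is the main step.

\begin{Lemma}\label{l4}
Let $\Sigma<\infty$ and $|h|_{r+1}=1$. One can choose $R$ and $c$ such that $\|R_t\|\le C$,
\begin{equation}\label{cost}
\E\Big[\Big(\int_0^\tau|c|_0^2\,dt\Big)^{p/2}\,\Big|\,\F_0\Big]\le C_p\tau^{-\gamma p/4},\qquad 1\le p<\infty,
\end{equation}
and the solution of \eqref{eta}, with $y$ given by \eqref{y}, satisfies $\eta(\tau)=h$ almost surely on $\{N(x,z)\le2\}$.
\end{Lemma}

\begin{proof}
We write $s=\tau-t$, and a dot denotes $\partial_t$. An operator $S$ has kernel $S(k,l)$ if $\widehat{Sg}(k)=\sum_lS(k,l)\hat g(l)$. Suppose that
\[
|S(k,l)|\le|k|^{n_1}\,|k-l|^{n_2}|\hat h(k-l)|\,|l|^{n_3},\qquad n_i\in\{0,1\}.
\]
Sobolev norms depend only on the moduli of the Fourier coefficients, so \eqref{P1} gives
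\begin{equation}\label{kernel}
|Sg|_{\sigma-n_1}\le C|g|_{\sigma+n_3},\qquad|\sigma|\le r+1-n_2 .
\end{equation}

\emph{Step 1. The rotation.} Fix a smooth $\chi:[0,1]\to[0,1]$ with $\chi=0$ on $[0,1/2]$ and $\chi(1)=1$. Set
\[
a(t)=\chi(t/\tau)\,s\,e^{-sA}h .
\]
Then $a(\tau)=0$, $\dot a(\tau)=-h$, $|\hat a(k)|\le s|\hat h(k)|$ and $|\partial_t\hat a(k)|\le C|\hat h(k)|$. The operator $T_a=B(a,\cdot)$ has kernel $i(\hat a(k-l)\cdot l)\Pi_k\Pi_l$. Since $a$ is divergence free, $\hat a(k-l)\cdot l=\hat a(k-l)\cdot k$. Thus $T_a$ is antisymmetric and
\[
|T_a(k,l)|\le(|k|\wedge|l|)\,|\hat a(k-l)| .
\]
Put
\[
\vartheta(k,l)=\frac1{1+s(|k|+|l|)},\qquad\delta(k,l)=\frac{q_k-q_l}{q_k+q_l}.
\]
Let $K$, $M$ and $M'$ be the operators whose kernels are the pointwise products $\vartheta T_a$, $\delta\vartheta T_a$ and $\delta\vartheta T_{\dot a}$. The first two kernels are bounded by $|\hat h(k-l)|$, so $K$ and $M$ are uniformly bounded on $H^1$. Define
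\[
R=Q^{-1/2}(K+M)Q^{1/2},\qquad R(k,l)=\frac{2\sqrt{q_kq_l}}{q_k+q_l}\,\vartheta(k,l)\,T_a(k,l).
\]
This operator is real and antisymmetric, and it is uniformly bounded on $H$ by \eqref{kernel}.

\emph{Step 2. An approximate variation.} On $[0,t_*]$ set
\[
\zeta=-\dot a+Ku+Mz .
\]
This process is bounded in $H^1$ and vanishes for $t\le\tau/2$. If $N\le2$, then $t_*=\tau$ and $\zeta(\tau)=h$. For a trigonometric polynomial $g\in H$, the functions $K^*g$ and $M^*g$ are deterministic and of class $C^1$ in time with values in $H^2$. Using them as test functions in the equations for $u$ and $z$, we obtain
\begin{equation}\label{zeta}
d\zeta+(A+L)\zeta\,dt=(f_{\rm d}+f)\,dt+Q^{1/2}R\,dW .
\end{equation}
Here $f_{\rm d}=-\ddot a-A\dot a$ and
\[
f=f_0+f_{3/2}+f_2+f_{7/2}+M'z+LMz .
\]
With the notation $\cN(S)=B(Su,u)+B(u,Su)-SB(u,u)$, the first four terms are
\begin{align*}
&f_0=-B(u,\dot a),\qquad f_{3/2}=\cN(T_a),\qquad f_{7/2}=\cN(K-T_a),\\
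&f_2=\big(\dot K-T_{\dot a}+[A,K]\big)u+\big(\dot M-M'+[A,M]\big)z .
\end{align*}
The rough term $T_{\dot a}u$ occurs only in the combination $(\dot K-T_{\dot a})u$. Integrating mode by mode, we find
\begin{equation}\label{fd}
\int_0^\tau|f_{\rm d}|_r^2\,dt\le C\big(|h|_{r+1}^2+\tau^{-1}|h|_r^2\big)\le C\tau^{-1}.
\end{equation}

\emph{Step 3. The commutators.} We claim that
\begin{equation}\label{flambda}
|f_\lambda|_{\alpha-\lambda}\le Cs^{\lambda/2}\big(|u|_\alpha+|z|_\alpha\big),\qquad\lambda\in\{0,\tfrac32,2,\tfrac72\},\quad1<\alpha\le\rho .
\end{equation}
For $\lambda=0$ this follows from \eqref{P1}, and $\alpha=1$ is also allowed.

For $\lambda=2$ we use $1-\vartheta\le s(|k|+|l|)$, $|\dot\vartheta|\le|k|+|l|$, and
\[
\big||k|^2-|l|^2\big|\le|k-l|(|k|+|l|),\qquad(|k|\wedge|l|)(|k|+|l|)\le2|k||l| .
\]
They show that both operators in $f_2$ have kernels bounded by $Cs|k|\,|k-l||\hat h(k-l)|\,|l|$. Then \eqref{kernel} applies with $\sigma=\alpha-1$.

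For the remaining two terms we use $|u|_1\le3\tau^{-1/4}\le3s^{-1/4}$ and
\[
|B(u,u)|_{\alpha-3/2}\le C|u\otimes u|_{\alpha-1/2}\le C|u|_1|u|_\alpha .
\]
Let $\partial_a=a\cdot\nabla$, and let $E_1=T_a-\partial_a$, acting on divergence free fields. The Leibniz rule gives
\[
f_{3/2}=[\cP,\partial_a](u\otimes u)+\cP(E_1u\otimes u+u\otimes E_1u)-E_1B(u,u).
\]
The symbol of $\cP$ is Lipschitz on $\R^d$, so the kernel of $[\cP,\partial_a]$ is bounded by $Cs|k-l||\hat h(k-l)|\,|l|$. Since $|\Pi_k-\Pi_l|\le C|k-l|/(|k|+|l|)$, the kernel of $E_1$ is bounded by $Cs|k-l||\hat h(k-l)|$. By \eqref{kernel} and \eqref{P2}, $|f_{3/2}|_{\alpha-3/2}\le Cs|u|_1|u|_\alpha$, as required.

The kernel of $E_2=K-T_a$ is bounded by $2s^2|k|\,|\hat h(k-l)|\,|l|$. Hence $|E_2B(u,u)|_{\alpha-7/2}\le Cs^2|u|_1|u|_\alpha$. Moreover, \eqref{P2} with $\sigma=\alpha-1>0$ gives
\[
|E_2u\otimes u|_{\alpha-5/2}\le C\big(|E_2u|_{-1}|u|_\alpha+|u|_1|E_2u|_{\alpha-2}\big)\le Cs^2|u|_1|u|_\alpha .
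\]
This proves \eqref{flambda}.

Let $\cJ_t=J(t+s/2,t)$ if $t\ge\tau/2$ and $t+s/2\le t_*$, and let $\cJ_t=0$ otherwise. By \eqref{flambda} and \eqref{ureg}, $\|f_\lambda\|_{\rho-\lambda}\le CZ(s/\tau)^{\lambda/2}$. Since $\rho-\lambda>-5/2$, \eqref{Jest} yields
\[
|\cJ_tf_\lambda(t)|_r\le CZ^{n+1}\tau^{1/4-r/2}(s/\tau)^{-(r-\rho)/2}.
\]
As $r-\rho<1$, we conclude that
\begin{equation}\label{cost1}
\int_0^\tau|\cJ_tf_\lambda|_r^2\,dt\le CZ^{2n+2}\tau^{3/2-r}.
\end{equation}

\emph{Step 4. The terms $M'z$ and $LMz$.} The coefficients $\hat z(l)$ are orthogonal in $L^2(\Omega)$, and $\E|\hat z(l)|^2\le C|l|^{-2r-2}$. Therefore
\[
\E|\widehat{M'z}(k)|^2+s^{-2}\E|\widehat{Mz}(k)|^2\le Cb_k,\qquad b_k=\sum_l|\hat h(k-l)|^2|l|^{-2r}\delta(k,l)^2 .
\]
We claim that
\begin{equation}\label{bk}
\sum_k|k|^{2r-2}b_k\le C .
\end{equation}
Write $k=l+j$ and fix $j$. The terms with $|l|\le4|j|$ contribute at most $C|j|^{2r-2}|\hat h(j)|^2$, since $2r>d$. For $|l|>4|j|$ we use $|\delta(k,l)|\le|\log(q_k/q_l)|$. Fix a shortest lattice path from $0$ to $j$. It has at most $2|j|$ steps, and the points of its translate by $l$ have modulus comparable to $|l|$. Telescoping along this translate and using the Cauchy--Schwarz inequality, we get
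\[
\sum_{|l|>4|j|}|l|^{-2}\delta(l+j,l)^2\le C|j|^2\,\Sigma .
\]
Summing over $j$ proves \eqref{bk}.

Split $M'z=g^<+g^>$ into the frequencies $|k|\le s^{-1/2}$ and $|k|>s^{-1/2}$. Apply \eqref{Jest} to $g^<$ with $\sigma=r$, to $g^>$ with $\sigma=r-2$, and to $LMz$ with $\sigma=r-5/2$. In $\|g^>\|_{r-2}$ the maximum is attained at $\alpha=r-2$, because $\tau|k|^2\ge1$ for these frequencies. For $LMz$ use also \eqref{Lest} with $\sigma=r-1$. We obtain $|\cJ_t(M'z+LMz)|_r\le CZ^{n+1}X_t$, where
\[
X_t^2=|g^<|_r^2+\tau^{1-r}|g^<|_1^2+s^{-2}|g^>|_{r-2}^2+\tau^{-1/2-(r-2)_+}s^{-5/2}|Mz|_{r-1}^2 .
\]
Now $\tau^{1-r}|k|^2(\tau\wedge|k|^{-2})\le\tau^{-(r-2)_+}|k|^{2r-2}$. Integrating in $s$ mode by mode and using \eqref{bk}, we find
\begin{equation}\label{cost2}
\E\int_0^\tau X_t^2\,dt\le C\tau^{-(r-2)_+}.
\end{equation}
The variable $(\int_0^\tau X_t^2dt)^{1/2}$ is a seminorm of the Gaussian process $z$, so all its moments are controlled by the second one.

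\emph{Step 5. The control.} Define $c$ by
\begin{equation}\label{control}
Q^{1/2}c(t)=f_{\rm d}(t)+2\,\one_{\{t\ge3\tau/4\}}\,\cJ_{2t-\tau}f(2t-\tau).
\end{equation}
It is adapted, because for $t\ge3\tau/4$ the operator $\cJ_{2t-\tau}$ equals $J(t,2t-\tau)$ if $t\le t_*$ and vanishes otherwise. The variables $Z$ and $X_t$ are independent of $\F_0$, and $\gamma/2\ge\max\{1,r-3/2\}$. Hence \eqref{cost} follows from \eqref{Q}, \eqref{conv}, \eqref{fd}, \eqref{cost1} and \eqref{cost2}.

On $\{N\le2\}$, \eqref{eta} and \eqref{zeta} show that $\eta-\zeta$ vanishes on $[0,\tau/2]$ and solves
\[
(\partial_t+A+L)(\eta-\zeta)=Q^{1/2}c-f_{\rm d}-f .
\]
The force is the sum of a function in $L^2(0,\tau;H^r)$ and a function bounded in $H^\sigma$ for some $\sigma>-5/2$. By the proof of Lemma \ref{l2}, the variation of constants integral converges in $H^{-1/2}$, and solutions bounded in $H^{-1/2}$ are unique. Thus
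\[
\eta(\tau)-h=2\int_{3\tau/4}^\tau J(\tau,2t-\tau)f(2t-\tau)\,dt-\int_{\tau/2}^\tau J(\tau,t)f(t)\,dt=0 .\qedhere
\]
\end{proof}

\begin{Proposition}\label{p1}
Let $\Sigma<\infty$ and $|h|_{r+1}=1$. There is a random variable $\Gamma\ge0$, with $\E[\Gamma^p|\F_0]\le C_p\tau^{-\gamma p/4}$ for $1\le p<\infty$, which has the following property. If $\Phi:[0,\infty]\to[0,1]$ is $\F_0$-measurable, $3$-Lipschitz and zero on $[2,\infty]$, then for all $\varphi\in C^1_b(H)$
\[
\big|\E[\Phi(N)\,D\varphi(u(\tau))\cdot h]\big|\le\E\big[|\varphi(u(\tau))|\,\Gamma\,\one_{\{N\in\operatorname{supp}\Phi\}}\big].
\]
\end{Proposition}

\begin{proof}
Let $\Psi(z)=\Phi(N(x,z))$ and $F(z)=\Psi(z)\varphi(u[x,z](\tau))$, with $F=0$ when $N>2$. By Lemma \ref{l1}(b), the set $\{z:N(x,z)\le2\}$ is closed and $N$ is continuous at its points. By the same lemma, $\Psi$ and $F$ are Lipschitz on $\cZ$ with deterministic constants, and that of $\Psi$ is at most $C$. Take $y$ from Lemma \ref{l4}.

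If $N\notin\operatorname{supp}\Phi$, then $F(z+\epsilon y)=0$ for small $\epsilon\ge0$. If $N\in\operatorname{supp}\Phi$, then $N\le2$, and Lemmas \ref{l1}(b) and \ref{l4} give
\[
\limsup_{\epsilon\downarrow0}\Big|\frac{F(z+\epsilon y)-F(z)}\epsilon-\Phi(N)\,D\varphi(u(\tau))\cdot h\Big|\le C|y|_\cZ\,|\varphi(u(\tau))| .
\]
The difference quotients are dominated by a multiple of $|y|_\cZ$. Lemma \ref{l3} and Fatou's lemma give the inequality, with $\Gamma=|\int_0^\tau\langle c,dW\rangle|+C|y|_\cZ$. The moment bound follows from \eqref{cost}, \eqref{conv} and the Burkholder inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Let $u$ be a Leray solution and $|h|_{r+1}=1$. We recall weak--strong uniqueness \cite[Section 3.2]{Ro}. Suppose that $u(t_0)\in H^1$ almost surely and that \eqref{energy} holds from $t_0$. Then $u$ coincides after $t_0$ with the solution $\bar u$ of \eqref{mild} with initial value $u(t_0)$ and the same noise, as long as $\bar u$ exists. Indeed, \eqref{energy} and the equation for $\bar u$ give, pathwise, for $w=u-\bar u$,
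\[
|w(t)|_0^2+2\int_{t_0}^t|w|_1^2\le-2\int_{t_0}^t\langle B(w,\bar u),w\rangle\le\int_{t_0}^t\big(|w|_1^2+C|\bar u|_1^4|w|_0^2\big),
\]
and Gronwall's lemma applies.

\emph{A partition of unity.} Let $\tau_j=16^{-j}$. Given $t>0$, let $j_0$ be the least $j\ge0$ with $\tau_j<t$. For $j\ge j_0$ put
\[
N_j=2^{-j}\sup_{[t-\tau_j,t]}|u|_1\in[0,\infty],\qquad p_j(t)=\PP\big(|u(t-\tau_j)|_1>\epsilon_02^j\big).
\]
By Fubini's theorem,
\begin{equation}\label{fub}
\int_0^T\sum_{j\ge j_0}4^jp_j(t)\,dt\le C\,\E\int_0^T|u|_1^2\,dt .
\end{equation}
Call $t$ \emph{good} if this series converges and weak--strong uniqueness applies from each of the times $t-\tau_j$, $j\ge j_0$. Almost every $t$ is good. Fix such a $t$.

Let $z_j$ be the stochastic convolution started at $t-\tau_j$. Then $N_j=N(u(t-\tau_j),z_j)$, computed with $\tau=\tau_j$. By Lemma \ref{l1}(a),
\begin{equation}\label{bad}
\{N_j\ge1\}\subset\big\{|u(t-\tau_j)|_1>\epsilon_02^j\big\}\cup\Big\{\sup_{[t-\tau_j,t]}|z_j|_1>\epsilon_02^j\Big\}.
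\end{equation}
By \eqref{conv}, the probability $p_j'$ of the last event decays faster than any power of $2^{-j}$. Since $N_j\le N_{j-1}/2$, it follows that almost surely $N_j<1$ for all large $j$.

Let $\psi$ be equal to $1$ on $[0,1]$, to $0$ on $[2,\infty]$, and affine in between. Set $\Psi_{j_0}=\psi(N_{j_0})$, and $\Psi_j=\psi(N_j)-\psi(N_{j-1})$ for $j>j_0$. Then $\Psi_j\ge0$ and $\sum_j\Psi_j=1$. For $j>j_0$ we have $\Psi_j=\Phi_j(N_j)$, where
\[
\Phi_j(\theta)=\psi(\theta)-\psi(\max\{2\theta,\kappa_j\}),\qquad\kappa_j=2^{1-j}\sup_{[t-\tau_{j-1},t-\tau_j]}|u|_1 .
\]
As $\kappa_j$ is $\F_{t-\tau_j}$-measurable, Proposition \ref{p1} applies on $[t-\tau_j,t]$. Let $\Gamma_j$ be the variable it provides. The event $\{N_j\in\operatorname{supp}\Phi_j\}$ is contained in $\Omega_j=\{N_j\le2,\ N_{j-1}\ge1\}$. Summing over $j$, we get
\begin{equation}\label{sum}
|\E\,D\varphi(u(t))\cdot h|\le\E\big[|\varphi(u(t))|\,\bar\Gamma\big],\qquad\bar\Gamma=\Gamma_{j_0}+\sum_{j>j_0}\Gamma_j\one_{\Omega_j}.
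\end{equation}

On $\Omega_j$ we have $N_{j+2}\le1/2$, so at most three of the events $\Omega_j$ occur together. Use \eqref{bad} at level $j-1$. Conditioning on $\F_{t-\tau_j}$ for the first event, and using the Cauchy--Schwarz inequality for the second, we find
\[
\E[\Gamma_j^p\one_{\Omega_j}]\le C_p2^{\gamma pj}\big(p_{j-1}(t)+(p'_{j-1})^{1/2}\big).
\]
Therefore
\begin{equation}\label{moment}
\E\bar\Gamma^p\le C_p\Big(2^{\gamma pj_0}+\sum_{j\ge j_0}2^{\gamma pj}p_j(t)\Big),\qquad1\le p<\infty .
\end{equation}

Suppose that the right hand side is finite. Let $\mu$ be the law of $u(t)$ and $G(x)=\E[\bar\Gamma\,|\,u(t)=x]$. By \eqref{sum}, the functional $\varphi\mapsto\int D\varphi\cdot h\,d\mu$ has norm at most $1$ on a subspace of $L^1(G\mu)$. By the Hahn--Banach theorem, $\mu$ satisfies \eqref{IBP} with $|\beta_h|\le G$. In particular $\|\beta_h\|^p_{L^p(\mu)}\le\E\bar\Gamma^p$.

\emph{Conclusion.} If $r\le5/2$, then $\gamma=2$, and (iv) follows from \eqref{moment} with $p=1$, from \eqref{fub}, and from $4^{j_0}\le4(1\vee t^{-1/2})$.

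For a stationary measure take a good $t>1$, so that $j_0=0$. Then \eqref{moment} shows that, for any $r>d/2$, $\beta_h$ exists and
\begin{equation}\label{general}
\|\beta_h\|_{L^p(\nu)}^p\le C_p\Big(1+\int_H|x|_1^{\gamma p}\,\nu(dx)\Big),
\end{equation}
provided the right hand side is finite. This proves (i).

For (ii) it remains to check that $|x|_1$ has all moments under $\nu$ when $d=2$. For the stationary solution, $\int_0^1|u|_1^2dt$ has all moments by the usual energy estimates \cite[Chapter 2]{KS}. Since $\langle B(v,v),Av\rangle=0$ on $\T^2$, the process $v=u-z$ satisfies
\[
\frac d{dt}|v|_1^2\le C|B(v,z)+B(z,v)+B(z,z)|_0^2\le C|z|_{C^1}^2\big(|v|_1^2+|z|_{C^1}^2\big).
\]
Integrate over $[t_0,1]$ and average over $t_0\in[0,1]$. This shows that $|v(1)|_1$, and hence $|u(1)|_1$, has all moments.

For (iii) take $\omega(x)=\E[\sum_j2^{-(\gamma+1)j}\Psi_j\,|\,u(t)=x]$. By Proposition \ref{p1}, the integral in (iii) is at most $\E[|\varphi(u(t))|\sum_j2^{-(\gamma+1)j}\Gamma_j]$ in absolute value. The last series has all moments, and H\"older's inequality ends the proof.
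\end{proof}

\section{Proof of Theorem \ref{t2}}\label{s4}

Here we assume only \eqref{Q}. Let $u$ be a Leray solution with marginals $\nu$, and let $T>1$ be a good time. The fact that $N_j<1$ for large $j$ was proved without using $\Sigma$. Enlarging the probability space, we now take for $z$ the stationary solution of $dz+Az\,dt=Q^{1/2}dW$. Thus
\begin{equation}\label{cov}
\E\,\hat z(T-s,k)\otimes\overline{\hat z(T,l)}=\one_{\{k=l\}}\,c_ke^{-s|k|^2}\Pi_k,\qquad c_k=\frac{q_k}{2|k|^2}.
\end{equation}
We set $v=u-z$. Splitting the sum at $|k-l|=|k|/2$, one checks that
\begin{equation}\label{sumest}
\sum_{l\ne0}(1\vee|k-l|)^{-2\alpha}|l|^{-2r}\le C|k|^{-2\alpha},\qquad0\le\alpha\le r,\quad k\neq0 .
\end{equation}
If $X,Y$ are centered and jointly Gaussian, $\tilde Y$ is an independent copy of $Y$, and $b$ is bilinear with values in a Hilbert space, then Wick's formula and the Cauchy--Schwarz inequality give
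\begin{equation}\label{wick}
\E|b(X,Y)-\E b(X,Y)|^2\le2\,\E|b(X,\tilde Y)|^2 .
\end{equation}

\begin{Lemma}\label{l5}
Almost surely there is $\tau\in(0,1]$ such that on $[T-\tau,T]$ the process $u$ is bounded in $H^\rho$ and $v$ is bounded in $H^r$. Moreover
\[
v(T)=\varrho-w,\qquad\varrho\in H^{r+1},\qquad w=\int_0^\tau e^{-sA}B(u,z)(T-s)\,ds,
\]
and the sequence $|k|^{r+1}\hat v(T,k)$ belongs to $\ell^4$.
\end{Lemma}

\begin{proof}
All bounds below hold on a sufficiently short random interval ending at $T$. By \eqref{ureg}, $u$ is bounded in $H^\sigma$ for every $\sigma\in(1,r+1-d/2)$. By \eqref{P2} and heat smoothing, $v$ is bounded in $H^\alpha$ for $\alpha<\sigma+1/2$. So $v$ and $u=v+z$ are bounded functions. Then $|u\otimes u|_\sigma\le C|u|_{L^\infty}|u|_\sigma$, and $v$ is bounded in $H^\alpha$ for $\alpha<\sigma+1$. In particular $v$ is bounded in $H^r$.

Thus $u$ and $\nabla v$ are bounded in $|\cdot|_\sigma$ for all these $\sigma$. By \eqref{P2}, $B(u,v)$ is bounded in $H^{\sigma+\alpha-3/2}$ for a fixed $\alpha$ slightly larger than $1$. For $\sigma$ close to $r+1-d/2$, this exponent exceeds $r-1$. Duhamel's formula, with $B(u,u)=B(u,z)+B(u,v)$, gives the decomposition of $v(T)$.

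By \eqref{wick}, \eqref{sumest} and the equivalence of moments in a Wiener chaos, $\widehat{B(z,z)}(k)$ has norm at most $C|k|^{-r}$ in $L^4(\Omega)$. So does the last factor in
\[
|\widehat{B(v,z)}(k)|\le|v|_r\Big(\sum_{l\neq k}|k-l|^{-2r}|l|^2|\hat z(l)|^2\Big)^{1/2}.
\]
Integration against $e^{-s|k|^2}$ gains a factor $|k|^{-2}$. Hence $|k|^{r+1}|\hat w(k)|\le(1+\sup|v|_r)V_k$, with $\E V_k^4\le C|k|^{-4}$. This bound is summable since $d<4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}(i)]
Put $\Xi(z,g)=\sum_ig_i\nabla z_i$, so that $\langle B(u,z),g\rangle=\langle u,\Xi(z,g)\rangle$ for divergence free $g$. For a deterministic trigonometric polynomial $g\in H$, \eqref{sumest} gives
\begin{equation}\label{Xi}
\E|\Xi(z(T-s),e^{-sA}g)|_{-\rho}^2\le C|e^{-sA}g|_{-\rho}^2\le Cs^{-(r+1-\rho)}|g|_{-r-1}^2 .
\end{equation}
The square root of this bound is integrable on $(0,1)$, since $\rho>r-1$. If $h\notin H^{r+1}$, choose trigonometric polynomials $g_n\in H$ with $\langle h,g_n\rangle=1$ and $|g_n|_{-r-1}\to0$. By Lemma \ref{l5}, \eqref{cov} and \eqref{Xi}, $\langle u(T),g_n\rangle\to0$ in probability. Along a subsequence, $\langle x,g_n\rangle$ tends to $0$ for $\nu$-almost every $x$, and to $1$ for $\nu_h$-almost every $x$.
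\end{proof}

For the other two statements we recover a fixed Fourier mode from correlations between high modes. Fix $m\ne0$. For $k\ne0,-m$ let
\[
\mu_k=|k|^2+|k+m|^2,\qquad\pi_k=\operatorname{Tr}(\Pi_k\Pi_{k+m}),\qquad g_k=\frac{(c_{k+m}-c_k)\pi_k}{\mu_kc_k}\,\Pi_mk .
\]
Then $|g_k|\le C/|k|$, where constants may now depend on $m$. Consider the symmetric operators $\Lambda_n=\sum_{|k|\le n}g_k\otimes g_k$ on $m^\perp\subset\R^d$.

\begin{Lemma}\label{l6}
Suppose that, along a subsequence, $\Lambda_n$ has unit eigenvectors $e_n\to e$ with eigenvalues $\lambda_n\to\infty$. Then $\nu_h\perp\nu$ whenever $e\cdot\hat h(m)\ne0$.
\end{Lemma}

\begin{proof}
By Theorem \ref{t2}(i) we may assume $h\in H^{r+1}$. Define
\[
Y_n(x,y)=\sum_{|k|\le n}\theta_k\,\hat x(k+m)\cdot\overline{\hat y(k)},\qquad\theta_k=\frac{e_n\cdot g_k}{i\lambda_nc_k}.
\]
Then $\sum_{|k|\le n}|\theta_k|^2c_k^2=1/\lambda_n$. We show that, in probability,
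\begin{equation}\label{recover}
Y_n(u(T)+h,u(T)+h)\to e\cdot\hat u(T,m).
\end{equation}
It follows that $Y_n(x,x)-e\cdot\hat x(m)$ tends to $-e\cdot\hat h(m)$ in $\nu_h$-measure. Taking $h=0$ in \eqref{recover}, it tends to $0$ in $\nu$-measure. This proves the lemma.

The variable $Y_n(z(T),z(T))$ is centered, and its variance is $O(1/\lambda_n)$ by \eqref{wick}. By H\"older's inequality and the $\ell^4$ bound of Lemma \ref{l5}, $Y_n(v(T)+h,v(T)+h)=O(\lambda_n^{-1/2})$ almost surely. For the cross terms write
\[
Y_n(x,z(T))+Y_n(z(T),x)=\langle x,\phi_n\rangle,\qquad x\in H .
\]
The pairing is extended bilinearly, and $\phi_n$ is a complex divergence free trigonometric polynomial which depends linearly on $z(T)$. We have $\E|\phi_n|_{-r-1}^2\le C/\lambda_n$, so $\langle\varrho+h,\phi_n\rangle\to0$ in probability. The only term left is
\[
-\langle w,\phi_n\rangle=-\int_0^\tau\langle u(T-s),\Xi_n(s)\rangle\,ds,\qquad\Xi_n(s)=\Xi(z(T-s),e^{-sA}\phi_n).
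\]
By \eqref{wick} and \eqref{Xi}, $\E\int_0^1|\Xi_n-\E\Xi_n|_{-\rho}\,ds\le C\lambda_n^{-1/2}$. Since $u$ is bounded in $H^\rho$, we may replace $\Xi_n$ by $\E\Xi_n$.

For deterministic $x\in H$, \eqref{cov} and $m\cdot\hat x(m)=0$ give
\begin{align*}
\E\,Y_n\big(e^{-sA}B(x,z(T-s)),z(T)\big)&=i\sum_{|k|\le n}\theta_kc_k\pi_ke^{-s\mu_k}\,k\cdot\hat x(m),\\
\E\,Y_n\big(z(T),e^{-sA}B(x,z(T-s))\big)&=-i\sum_{|k|\le n}\theta_kc_{k+m}\pi_ke^{-s\mu_k}\,k\cdot\hat x(m).
\end{align*}
The sum of these two expressions is $\langle x,\E\Xi_n(s)\rangle$. Set $U_k=\mu_k\int_0^\tau e^{-s\mu_k}\hat u(T-s,m)\,ds$. Then
\[
-\int_0^\tau\langle u(T-s),\E\Xi_n(s)\rangle\,ds=\lambda_n^{-1}\sum_{|k|\le n}(e_n\cdot g_k)(g_k\cdot U_k).
\]
If $U_k$ is replaced by $\hat u(T,m)$, the right hand side becomes $e_n\cdot\hat u(T,m)$. By \eqref{NS}, $\hat u(\cdot,m)$ is a Brownian motion plus a locally Lipschitz function. Hence almost surely $|U_k-\hat u(T,m)|=O(|k|^{-2/3})$. By the Cauchy--Schwarz inequality, the error made in the replacement is at most a random constant times $\lambda_n^{-1/2}(\sum_k|k|^{-2-4/3})^{1/2}$. The series converges for $d\le3$, and \eqref{recover} follows.
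\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}(ii) and (iii)]
For $e\perp m$ let
\[
\Sigma(m,e)=\sum_{k\ne0,-m}|k|^{-4}(e\cdot k)^2\log^2(q_{k+m}/q_k).
\]
The ratio $q_{k+m}/q_k$ stays in a compact subset of $(0,\infty)$. Also $c_{k+m}/c_k=q_{k+m}/q_k+O(1/|k|)$, $\pi_k\to d-1$, and $\sum|k|^{-4}<\infty$. Hence $\sum_k(e\cdot g_k)^2=\infty$ if and only if $\Sigma(m,e)=\infty$.

We check that $\Sigma<\infty$ if all the $\Sigma(m,e)$ are finite. In that case, for each $m$, the series $\sum|k|^{-2}\log^2(q_{k+m}/q_k)$ converges outside any open cone around $\R m$. Let $m$ and $m'$ be distinct coordinate vectors. Inside a narrow cone around $\R m$ write
\[
\log(q_{k+m}/q_k)=\log(q_{k+m+m'}/q_k)-\log(q_{k+m+m'}/q_{k+m}).
\]
For large $k$ in this cone, $k$ and $k+m$ lie outside narrow cones around $\R(m+m')$ and $\R m'$. So the series converges there too, and $\Sigma<\infty$.

Consequently, if $\Sigma=\infty$, then for some $m$ the largest eigenvalue of $\Lambda_n$ tends to infinity. Lemma \ref{l6} gives (ii).

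For the symbol in (iii), there is $b>0$ such that
\[
|\log(q_{k+m}/q_k)|\ge b\,\big|\sin(m\cdot\xi_0/2)\,\sin((k+m/2)\cdot\xi_0)\big|-C/|k| .
\]
The first sine is not zero. The first coordinate of $\xi_0$ is not in $\pi\Z$, so the second sine is bounded away from zero at one at least of any two lattice points that are neighbours in the first direction. Since $\sum|k|^{-2}$ diverges in every open cone, $\Sigma(m,e)=\infty$ for all $m\neq0$ and all unit vectors $e\perp m$. By monotonicity and compactness, the smallest eigenvalue of $\Lambda_n$ tends to infinity. Along a subsequence, orthonormal eigenbases of $\Lambda_n$ converge to an orthonormal basis of $m^\perp$. Lemma \ref{l6} then gives $\nu_h\perp\nu$ whenever $\hat h(m)\ne0$. As $m$ is arbitrary, (iii) follows.
\end{proof}

\end{document}
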